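\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\title[Nonlocal viscous wave equations without Runge approximation]{Calder\'on problem for nonlocal viscous wave equations: A short proof without Runge approximation or linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Zimmermann's theorems that the partial Dirichlet to Neumann map of the nonlocal viscous wave equation determines time-dependent potentials and homogeneous nonlinearities. One energy estimate shows that, just after a suitable exterior datum is switched on, the solution is close to a multiple of an explicit function without zeros. This fact replaces Runge approximation and the adjoint equation in both theorems, and also the linearization in the nonlinear one. The only case of unique continuation that is needed is deduced from the Weierstrass approximation theorem. The proof requires neither continuity of the potentials in time nor the bound $r\leq 2$ for nonlinearities of degree $r+1$, and it recovers the nonlinearity from two measurements.
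\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec: introduction}

The study of exterior inverse problems for nonlocal equations began with the work \cite{GSU20} of Ghosh, Salo and Uhlmann on the \emph{fractional Schr\"odinger equation} $((-\Delta)^s+q)u=0$. Their recovery of $q$ from the \emph{Dirichlet to Neumann (DN) map} has two ingredients:
\begin{enumerate}[(i)]
\item \textit{Unique continuation property (UCP):} A nonzero function $u$ cannot vanish together with $(-\Delta)^su$ on a nonempty open set.
\item \textit{Runge approximation:} The solutions generated from a fixed open subset of the exterior are dense in $L^2$ of the domain.
\end{enumerate}
Kow, Lin and Wang \cite{KLW22} carried this scheme over to the nonlocal wave equation, and Zimmermann \cite{Zim24} to linear and nonlinear perturbations of the nonlocal viscous wave equation. In this article we show that the two main theorems of \cite{Zim24} follow from an elementary case of the first ingredient and the energy inequality.

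\subsection{Nonlocal viscous wave equations}

Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $\Omega_e=\R^n\setminus\overline\Omega$, $T>0$, and $s>0$ is not an integer. The measurement sets $W_1,W_2\subset\Omega_e$ are nonempty and open, $D_T$ stands for $D\times(0,T)$, and all functions are real valued. We consider
\begin{equation}
\label{eq: PDE}
\begin{cases}
(\partial_t^2+(-\Delta)^s\partial_t+(-\Delta)^s)u+N(u)=0&\text{ in }\Omega_T,\\
u=\varphi&\text{ in }(\Omega_e)_T,\\
u(0)=0,\quad\partial_tu(0)=0&\text{ in }\Omega,
\end{cases}
\end{equation}
where the perturbation is either $N(u)=q(x,t)u$ or $N(u)=f(x,u)$. The DN map is
\[
\Lambda_N\varphi=(-\Delta)^s(\partial_tu+u)\big|_{(\Omega_e)_T},
\]
and we write $\Lambda_q$ and $\Lambda_f$ in the two cases. The weak formulation is recalled in Definition~\ref{def: solution}.

\subsection{Main results}

We only need exterior data of the form $\chi(x)\eta(t)$, where
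\[
\chi\in C_c^\infty(W_1),\qquad\chi\geq0,\qquad\chi\not\equiv0
\]
is arbitrary but fixed. For $0<a<T$, we call $\eta\in C_c^\infty((0,T))$ a \emph{pulse starting at $a$} if
\[
\eta=0\text{ on }(0,a]\quad\text{and}\quad\eta'>0\text{ on }\big(a,\tfrac{a+T}{2}\big).
\]
An example is $e^{-1/(t-a)}$ for $t>a$, cut off near $T$.

\begin{theorem}[Uniqueness of linear perturbations]
\label{thm: linear}
Let $q_1,q_2\in L^\infty(0,T;L^p(\Omega))$, where
\begin{equation}
\label{eq: p}
\begin{cases}
n/s\leq p\leq\infty&\text{ if }2s<n,\\
2<p\leq\infty&\text{ if }2s=n,\\
2\leq p\leq\infty&\text{ if }2s>n.
\end{cases}
\end{equation}
If $\Lambda_{q_1}\varphi=\Lambda_{q_2}\varphi$ in $(W_2)_T$ for all $\varphi\in C_c^\infty((W_1)_T)$, then $q_1=q_2$ a.e.\ in $\Omega_T$. It suffices to have this equality for the data $\varphi=\chi\eta_a$, $a\in\Q\cap(0,T)$, where $\eta_a$ is some pulse starting at $a$.
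\end{theorem}

\begin{theorem}[Uniqueness of nonlinear perturbations]
\label{thm: nonlinear}
Let $r>0$, with $r\leq\frac{2s}{n-2s}$ if $2s<n$. Suppose that $f_1,f_2\colon\Omega\times\R\to\R$ both satisfy
\begin{equation}
\label{eq: f}
f(x,\lambda\tau)=\lambda^{r+1}f(x,\tau)\ \text{ for }\lambda>0,\qquad f(\cdot,\pm1)\in L^\infty(\Omega).
\end{equation}
Let $\eta$ be a pulse such that \eqref{eq: PDE} is solvable for both nonlinearities and both data $\varphi=\pm\chi\eta$, as is the case for every sufficiently small positive multiple of a given pulse. If $\Lambda_{f_1}\varphi=\Lambda_{f_2}\varphi$ in $(W_2)_T$ for these two data, then $f_1(x,\cdot)=f_2(x,\cdot)$ on $\R$ for a.e.\ $x\in\Omega$.
\end{theorem}

\begin{remark}
\label{rem: comparison}
These statements contain Theorems~1.1 and~1.2 of \cite{Zim24}.
\begin{enumerate}[(i)]
\item The linear theorem there has the additional hypothesis that the potentials are weakly continuous in $t$.
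\item The nonlinear theorem there concerns $(r+1)$-homogeneous Carath\'eodory functions, with $r$ as above and in addition $r\leq2$, such that $|\partial_\tau f(x,\tau)|\leq C(\alpha(x)+|\tau|^r)$ for some $\alpha\in L^p(\Omega)$. Homogeneity gives $f(x,0)=0$, and hence
\[
|f(x,\pm1)|=\lambda^{-r-1}|f(x,\pm\lambda)|\leq C(\lambda^{-r}|\alpha(x)|+1).
\]
Letting $\lambda\to\infty$ yields \eqref{eq: f}. The DN maps are assumed there to be defined and equal for all data supported in $(W_1)_T$ that lie in a neighborhood of the origin of a normed space containing $C_c^\infty((W_1)_T)$. Such a neighborhood contains $\pm\chi\eta$ once $\eta$ is multiplied by a small positive constant.
\end{enumerate}
\end{remark}

The idea of the proof is as follows. By unique continuation, equal measurements give the same solution $u$ for the two perturbations, so that $N_1(u)=N_2(u)$. To conclude, we do not need a dense set of solutions. We only need solutions that do not vanish, and in the nonlinear case we need to know their sign. For $\varphi=\chi\eta$, the function $v=u-\varphi$ satisfies
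\[
\partial_t^2v+(-\Delta)^s(\partial_tv+v)+N(v)=(\eta'+\eta)g\ \text{ in }\Omega_T,\qquad g=-(-\Delta)^s\chi|_\Omega,
\]
and $g$ has no zeros because the kernel of $(-\Delta)^s$ has a fixed sign. Just after the pulse starts, the highest time derivative dominates on each side. Hence
\begin{equation}
\label{eq: idea}
v(x,t)\approx g(x)\int_0^t\eta,
\end{equation}
whatever the perturbation is. Proposition~\ref{prop: profile} makes this precise.

\subsection{Earlier work on inverse problems for nonlocal wave equations}

We compare this argument with the earlier ones and record what we borrow.

\begin{enumerate}[(i)]
\item The shortest earlier proof of the linear theorem known to us is the one for general potentials in \cite[Section~4.2]{Zim24}. It obtains $(q_1-q_2)u=0$ from the UCP and then applies Runge approximation. In \cite{Zim26b}, which treats damping of lower order, the second step is reduced to one approximation in $L^2(\Omega_T)$. The Runge theorem itself rests on the Hahn--Banach theorem, the solution of a backward adjoint problem, an integration by parts between two weak solutions, and a second use of the UCP. We keep the first step (Lemma~\ref{lem: same solution}) and replace the whole second step by \eqref{eq: idea}.

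\item The proof of the nonlinear theorem in \cite[Section~5]{Zim24} uses an integral identity, the differentiability of Nemytskii operators and of the solution map, a linearization in two parameters, the Aubin--Lions lemma, and three Runge approximations. The last of these causes the restriction $r\leq2$. The works \cite{LTZ24a,LTZ24b,Zim26a,FYZ26} recover nonlinearities in undamped, damped and third order equations, also with the help of Runge theorems, and \cite{FYZ26} includes results for one-dimensional measurements. None of these tools is used below.

\item Applying the UCP to the difference of two solutions with the same datum goes back to the single measurement theorem of Ghosh, R\"uland, Salo and Uhlmann \cite{GRSU20}. Lin and Liu \cite{LL22} used it to recover polynomial nonlinearities in elliptic equations from finitely many measurements, without linearization. The role of $g$ in our proof resembles that of the nonvanishing initial state in the method of Bukhgeim and Klibanov \cite{BK81}.

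\item We need the UCP only for functions supported away from the observation set (Lemma~\ref{lem: UCP}). Results of this type go back to Riesz \cite{Rie38}, and the device of applying powers of the Laplacian in order to reach the heat kernel is used in \cite{FGKU21}. We claim no novelty for this lemma. Its proof is included to show that the Caffarelli--Silvestre extension and Carleman estimates are not needed either.
\end{enumerate}

\subsection{Organization of the article}

Section~\ref{sec: preliminaries} lists the textbook facts that we use and proves the UCP and the energy inequality. Section~\ref{sec: well-posedness} defines solutions and DN maps and gives a short existence proof. In Section~\ref{sec: linear} we establish \eqref{eq: idea} and prove Theorem~\ref{thm: linear}. Theorem~\ref{thm: nonlinear} is proved in Section~\ref{sec: nonlinear}. No result of \cite{Zim24} is used.

\section{Preliminaries}
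\label{sec: preliminaries}

\subsection{Fractional Sobolev spaces and unique continuation}

The operator $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $V=\widetilde H^s(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Since $\Omega$ is Lipschitz, $V$ consists of the functions in $H^s(\R^n)$ that vanish in $\Omega_e$ \cite[Theorem~3.29]{McL00}. By the Poincar\'e inequality,
\[
\|v\|_V=\|(-\Delta)^{s/2}v\|_{L^2(\R^n)}
\]
is an equivalent Hilbert norm on $V$. The embedding $V\hookrightarrow L^2(\Omega)$ is dense and compact, and we regard $L^2(\Omega)$ as a subspace of $V^*$. Sobolev's embedding $V\hookrightarrow L^m(\Omega)$, $m\geq2$, holds for $m\leq\frac{2n}{n-2s}$ if $2s<n$, for $m<\infty$ if $2s=n$, and for $m\leq\infty$ if $2s>n$.

Define $A\colon V\to V^*$ by $\langle Av,w\rangle=\langle v,w\rangle_V$. For $\psi\in C_c^\infty(\Omega)$ we have $A\psi=(-\Delta)^s\psi|_\Omega\in L^2(\Omega)$.

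There is a constant $c_{n,s}\neq0$ such that
\begin{equation}
\label{eq: kernel}
(-\Delta)^s\psi(x)=c_{n,s}\int_{\R^n}\frac{\psi(y)}{|x-y|^{n+2s}}\,dy\quad\text{for }\psi\in C_c^\infty(\R^n),\ x\notin\operatorname{supp}\psi.
\end{equation}
For $0<s<1$ this is the usual singular integral formula \cite[Section~3]{DPV12}. One passes from $s$ to $s+1$ by applying $-\Delta$, because
\begin{equation}
\label{eq: Laplacian}
\Delta|x|^{-\lambda}=\lambda(\lambda+2-n)|x|^{-\lambda-2}\quad\text{for }x\neq0,
\end{equation}
and the factor on the right is nonzero for $\lambda>n$.

\begin{lemma}[Exterior UCP]
\label{lem: UCP}
If $w\in L^2(\Omega)$ satisfies $\int_\Omega w\,(-\Delta)^s\psi\,dx=0$ for all $\psi\in C_c^\infty(W_2)$, then $w=0$.
\end{lemma}

\begin{proof}
The functions $I_k(x)=\int_\Omega w(y)|x-y|^{-n-2s-2k}\,dy$, $k=0,1,\dots$, are smooth in $\Omega_e$. By \eqref{eq: kernel} and Fubini's theorem, $I_0=0$ in $W_2$. By \eqref{eq: Laplacian} and induction, every $I_k$ vanishes in $W_2$. Thus
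\[
\int_\Omega w(y)\,|x-y|^{-n-2s}P(|x-y|^{-2})\,dy=0
\]
for all $x\in W_2$ and all polynomials $P$. For fixed $x$, the variable $z=|x-y|^{-2}$ stays in a compact subinterval of $(0,\infty)$. Approximating $z^{-n/2-s}e^{-1/z}$ uniformly by polynomials on that interval gives
\[
\int_\Omega w(y)e^{-|x-y|^2}\,dy=0\quad\text{for }x\in W_2.
\]
The left side is an entire function of $x$, so it vanishes on $\R^n$. The Fourier transform of a Gaussian has no zeros, and therefore $w=0$.
\end{proof}

\subsection{Bochner spaces and the energy inequality}

Primes denote time derivatives. If $z\in L^2(0,T;V)$ and $z'\in L^2(0,T;V^*)$, then $z\in C([0,T];L^2(\Omega))$, and $\|z\|^2$ is absolutely continuous with derivative $2\langle z',z\rangle$ \cite[Chapter~III, Lemma~1.2]{Tem77}. We work in the Hilbert space
\[
X=\{v\in H^1(0,T;V)\,;\,v''\in L^2(0,T;V^*),\ v(0)=v'(0)=0\}\subset C([0,T];V)
\]
and set
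\[
Lv=v''+Av'+Av\quad\text{for }v\in X.
\]
Whenever we assume a bound for $\|Lv(t)\|$, it is understood that $Lv(t)\in L^2(\Omega)$.

\begin{lemma}[Energy inequality]
\label{lem: energy}
Let $w\in X$, $M\geq0$, $0<b\leq T$ and $0\leq h\in L^1(0,b)$. If $\|Lw\|\leq M\|w\|_V+h$ a.e.\ in $(0,b)$, then
\[
\big(\|w'(t)\|^2+\|w(t)\|_V^2\big)^{1/2}\leq e^{MT}\int_0^th\quad\text{for }0\leq t\leq b.
\]
\end{lemma}

\begin{proof}
The energy $E=\|w'\|^2+\|w\|_V^2$ is absolutely continuous, $E(0)=0$, and
\begin{equation}
\label{eq: energy identity}
\tfrac12E'+\|w'\|_V^2=\langle Lw,w'\rangle.
\end{equation}
For $\eps>0$, the function $y=(E+\eps^2)^{1/2}$ therefore satisfies $yy'\leq(My+h)y$ a.e.\ in $(0,b)$. Hence $y'\leq My+h$ and $y(t)\leq e^{Mt}(\eps+\int_0^th)$. Now let $\eps\to0$.
\end{proof}

\section{Well-posedness and the DN maps}
\label{sec: well-posedness}

\subsection{Solutions and DN maps}

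Let $q$ and $f$ be as in Theorems~\ref{thm: linear} and~\ref{thm: nonlinear}. Condition \eqref{eq: p} ensures that $V\hookrightarrow L^m(\Omega)$ for $\frac1m=\frac12-\frac1p$. By H\"older's inequality there is $M_q>0$ such that
\begin{equation}
\label{eq: bound q}
\|q(t)v\|\leq M_q\|v\|_V\quad\text{for a.e.\ }t\text{ and all }v\in V.
\end{equation}
By \eqref{eq: f} we have $f(x,\tau)=f(x,\pm1)|\tau|^{r+1}$ for $\pm\tau\geq0$. Thus $f(x,0)=0$ and $|f(x,\tau)-f(x,\rho)|\leq C(|\tau|+|\rho|)^r|\tau-\rho|$. The condition on $r$ ensures that $V\hookrightarrow L^{2r+2}(\Omega)$, so H\"older's inequality gives
\begin{equation}
\label{eq: bound f}
\|f(v)-f(w)\|\leq C_fR^r\|v-w\|_V\quad\text{whenever }\|v\|_V,\|w\|_V\leq R.
\end{equation}
In both cases $N$ maps $C([0,T];V)$ into $L^2(\Omega_T)$.

\begin{definition}
\label{def: solution}
Let $\varphi\in C_c^\infty((\Omega_e)_T)$. A \emph{solution} of \eqref{eq: PDE} is a function $u=\varphi+v$ such that $v\in X$ and
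\begin{equation}
\label{eq: v}
Lv+N(v)=h_\varphi,\qquad h_\varphi=-(-\Delta)^s(\varphi'+\varphi)|_{\Omega_T}.
\end{equation}
Its DN data are given by
\begin{equation}
\label{eq: DN}
\langle\Lambda_N\varphi,\Psi\rangle=\int_{\R^n_T}(u'+u)\,(-\Delta)^s\Psi\,dxdt,\qquad\Psi\in C_c^\infty((\Omega_e)_T).
\end{equation}
\end{definition}

This covers the solutions of \cite{Zim24}, which lie in $H^1(0,T;H^s(\R^n))$ and satisfy \eqref{eq: PDE} with the equation tested against $V$. Indeed, the exterior condition gives $v=u-\varphi\in H^1(0,T;V)$, and the equation becomes \eqref{eq: v}, which shows that $v''\in L^2(0,T;V^*)$. By Plancherel's theorem, \eqref{eq: DN} is the DN map defined there.

\subsection{Existence and uniqueness}

The next proposition only serves to show that the DN maps are defined. The arguments of Sections~\ref{sec: linear} and~\ref{sec: nonlinear} apply to any given solutions.

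\begin{proposition}
\label{prop: well-posedness}
Problem \eqref{eq: PDE} has at most one solution. A solution exists for every $\varphi\in C_c^\infty((\Omega_e)_T)$ in the linear case, and whenever $\int_0^T\|h_\varphi\|$ is sufficiently small in the nonlinear case.
\end{proposition}

\begin{proof}
By \eqref{eq: bound q} or \eqref{eq: bound f}, the difference $w$ of two solutions satisfies $\|Lw\|\leq M\|w\|_V$ for some $M$. Lemma~\ref{lem: energy} gives $w=0$.

Since $V\hookrightarrow L^2(\Omega)$ is compact, $L^2(\Omega)$ has an orthonormal basis $(e_k)$ of eigenfunctions of $A$. If $h$ is a finite sum $\sum h_k(t)e_k$ with $h_k\in L^2(0,T)$, then $Lv=h$ reduces to finitely many linear ODEs and has a solution $v\in X$. Lemma~\ref{lem: energy} bounds $\sup_t(\|v'\|+\|v\|_V)$ by $C\|h\|_{L^2(\Omega_T)}$. Identity \eqref{eq: energy identity} then gives such a bound for $v'$ in $L^2(0,T;V)$, and the equation gives one for $v''$ in $L^2(0,T;V^*)$. By density we obtain a bounded linear map $G\colon L^2(\Omega_T)\to X$ with
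\[
LGh=h\quad\text{and}\quad\|Gh(t)\|_V\leq\int_0^t\|h\|.
\]
It remains to find a fixed point of $v\mapsto G(h_\varphi-N(v))$ in $C([0,T];V)$. In the linear case, \eqref{eq: bound q} shows that this map is a contraction for the norm $\sup_te^{-2M_qt}\|v(t)\|_V$. In the nonlinear case, choose $R>0$ with $C_fR^rT\leq\frac12$. If $\int_0^T\|h_\varphi\|\leq R/2$, then by \eqref{eq: bound f} the map sends the ball $\{\sup_t\|v(t)\|_V\leq R\}$ into itself and is a contraction there.
\end{proof}

\section{Inverse problem for the linear viscous wave equation}
\label{sec: linear}

The two results of Section~\ref{subsec: profile} apply to linear and nonlinear perturbations alike. In Section~\ref{subsec: linear proof} we deduce Theorem~\ref{thm: linear} from them.

\subsection{Equal measurements and the short time profile}
\label{subsec: profile}

\begin{lemma}
\label{lem: same solution}
For $j=1,2$, let $\varphi+v_j$ solve \eqref{eq: PDE} with perturbation $N_j$. If $\Lambda_{N_1}\varphi=\Lambda_{N_2}\varphi$ in $(W_2)_T$, then $v_1=v_2$, and this function $v$ satisfies $N_1(v)=N_2(v)$ a.e.\ in $\Omega_T$.
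\end{lemma}

\begin{proof}
Put $w=v_1-v_2$. Take $\Psi=\psi(x)\theta(t)$ in \eqref{eq: DN}, with $\psi\in C_c^\infty(W_2)$ and $\theta\in C_c^\infty((0,T))$. This shows that $\int_0^T\theta\,(w'+w)\,dt\in L^2(\Omega)$ satisfies the hypothesis of Lemma~\ref{lem: UCP}, and so it vanishes. As $\theta$ is arbitrary, $(e^tw)'=0$. Since $w(0)=0$, we get $w=0$. Subtracting the two equations \eqref{eq: v} gives the last claim.
\end{proof}

For $\varphi=\chi\eta$, formula \eqref{eq: kernel} turns \eqref{eq: v} into
\begin{equation}
\label{eq: pulse equation}
Lv+N(v)=(\eta'+\eta)g,\qquad g(x)=-c_{n,s}\int_{W_1}\frac{\chi(y)}{|x-y|^{n+2s}}\,dy.
\end{equation}
The function $g$ is bounded on $\Omega$, and it \emph{has no zeros} there because $\chi\geq0$ and $\chi\not\equiv0$.

\begin{proposition}[Short time profile]
\label{prop: profile}
For all $M\geq0$ and $\eps>0$ there is $\delta>0$ with the following property. Let $0<a<T$, let $\eta$ be a pulse starting at $a$, and put $\zeta(t)=\int_0^t\eta$. If $v\in X$ satisfies
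\begin{equation}
\label{eq: differential inequality}
\|Lv-(\eta'+\eta)g\|\leq M\|v\|_V\quad\text{a.e.\ in }(0,T),
\end{equation}
then
\[
\left\|\frac{v(b)}{\zeta(b)}-g\right\|\leq\eps\quad\text{whenever }a<b<\min\big(a+\delta,\tfrac{a+T}{2}\big).
\]
\end{proposition}

\begin{proof}
Let $a<b<\frac{a+T}{2}$. Then $\zeta(b)>0$, and on $(0,b]$ we have
\begin{equation}
\label{eq: monotone}
\eta'\geq0\quad\text{and}\quad0\leq\zeta\leq(b-a)\eta\leq T\eta.
\end{equation}
Since $g$ need not belong to $V$, we compare $v$ with $\zeta\psi$, where $\psi\in C_c^\infty(\Omega)$ will be chosen close to $g$. The difference $w=v-\zeta\psi$ lies in $X$, and
\[
Lw=\big(Lv-(\eta'+\eta)g\big)+\eta'(g-\psi)+\eta g-(\eta+\zeta)A\psi.
\]
By \eqref{eq: differential inequality}, \eqref{eq: monotone} and $\|v\|_V\leq\|w\|_V+\zeta\|\psi\|_V$, we have
\[
\|Lw\|\leq M\|w\|_V+\|g-\psi\|\,\eta'+K\eta\quad\text{a.e.\ in }(0,b),
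\]
where $K=MT\|\psi\|_V+\|g\|+(1+T)\|A\psi\|$. Lemma~\ref{lem: energy} and \eqref{eq: monotone} give, for $0<t\leq b$,
\[
\|w'(t)\|\leq e^{MT}\big(\|g-\psi\|\,\eta(t)+K\zeta(t)\big)\leq e^{MT}\big(\|g-\psi\|+K(b-a)\big)\eta(t).
\]
We integrate over $(0,b)$ and divide by $\zeta(b)$. As $v(b)/\zeta(b)-g=w(b)/\zeta(b)+\psi-g$, this yields
\[
\left\|\frac{v(b)}{\zeta(b)}-g\right\|\leq(1+e^{MT})\|g-\psi\|+e^{MT}K(b-a).
\]
Choose $\psi$ so that the first term is at most $\eps/2$, and then $\delta$ so that $e^{MT}K\delta\leq\eps/2$. Neither choice depends on $a$, $\eta$ or $v$.
\end{proof}

\subsection{Unique determination of linear perturbations}
\label{subsec: linear proof}

\begin{proof}[Proof of Theorem~\ref{thm: linear}]
For $a\in\Q\cap(0,T)$, let $\chi\eta_a+v_a$ be the solution with potential $q_1$, and put $\zeta_a(t)=\int_0^t\eta_a$. Lemma~\ref{lem: same solution} gives $(q_1-q_2)v_a=0$ a.e.\ in $\Omega_T$. There are only countably many $a$. Hence, for a.e.\ $t\in(0,T)$, all the functions $v_a(t)$ vanish a.e.\ on
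\[
Z_t=\{x\in\Omega\,;\,q_1(x,t)\neq q_2(x,t)\}.
\]
Fix such a $t$ and let $a\uparrow t$ through the rationals, so that eventually $a<t<\frac{a+T}{2}$. By \eqref{eq: pulse equation} and \eqref{eq: bound q}, each $v_a$ satisfies \eqref{eq: differential inequality} with the same constant $M=M_{q_1}$. Proposition~\ref{prop: profile} shows that $v_a(t)/\zeta_a(t)\to g$ in $L^2(\Omega)$. Therefore $g=0$ a.e.\ on $Z_t$. Since $g$ has no zeros, $Z_t$ is a null set. Thus $q_1=q_2$ a.e.\ in $\Omega_T$.
\end{proof}

\section{Inverse problem for the nonlinear viscous wave equation}
\label{sec: nonlinear}

In the linear case we fixed the time and moved the start of the pulse. The nonlinearities do not depend on time, so we can now keep the pulse fixed and move the time.

\begin{proof}[Proof of Theorem~\ref{thm: nonlinear}]
Suppose that $\eta$ starts at $a$, and put $\zeta(t)=\int_0^t\eta$. Fix $\sigma\in\{1,-1\}$ and let $\sigma\chi\eta+v$ be the solution with nonlinearity $f_1$. By Lemma~\ref{lem: same solution} and Fubini's theorem there are times $t_k\downarrow a$ such that
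\begin{equation}
\label{eq: equal values}
f_1(x,v(x,t_k))=f_2(x,v(x,t_k))\quad\text{for a.e.\ }x\in\Omega\text{ and all }k.
\end{equation}
We have $L(\sigma v)-(\eta'+\eta)g=-\sigma f_1(v)$, and $R=\max_t\|v(t)\|_V$ is finite. By \eqref{eq: bound f}, the function $\sigma v$ satisfies \eqref{eq: differential inequality} with $M=C_{f_1}R^r$. Proposition~\ref{prop: profile} gives $v(t_k)/\zeta(t_k)\to\sigma g$ in $L^2(\Omega)$, and hence a.e.\ along a subsequence.

So for a.e.\ $x\in\Omega$ there is a $k$ such that $v(x,t_k)$ is nonzero and has the sign of $\sigma g(x)$. By \eqref{eq: equal values} and homogeneity, $f_1(x,\cdot)$ and $f_2(x,\cdot)$ agree on the half-line of that sign. The two choices of $\sigma$ give both half-lines, and $f_1(x,0)=f_2(x,0)=0$.
\end{proof}

\end{document}
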